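\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{\textbf{Normal trace for $BMO$ vector fields in rough domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the normal trace of a vector field in $L^\infty$ by its $BMO$ seminorm and the boundary averages of its normal component, in every uniform domain whose boundary has locally finite $(n-1)$-dimensional measure.
The divergence may be any locally finite measure and does not enter the bound.
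In every dimension $n\geq2$ the estimate fails for some non-uniform domain with finite boundary measure.
For Lipschitz domains we remove the $BMO$ term and find the best constant.
We also characterize boundedness of the trace in a bounded Lipschitz domain, and we determine the modulus of continuity of the normal for which the estimate has a converse.
\end{abstract}

\section{Introduction}

When does a vector field with controlled divergence have a bounded normal trace?
Let $\Omega$ be a domain in $\R^n$, $n\geq2$, with boundary $\Gamma$.
For a bounded field $v$ whose divergence is a finite measure, the trace $v\cdot\nn$ is bounded if $\Omega$ is Lipschitz \cite{An}.
The same holds if $\Omega$ is any bounded open set with $\HH(\Gamma)<\infty$ \cite{CLT}.
For a field of bounded mean oscillation ($BMO$) an extra condition is needed even in the half space $\R^n_+$.
For instance,
\begin{equation}\label{EX}
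 V^0(x)=\Bigl(-\arctan\frac{x_1}{x_n},\,0,\ldots,0,\,\frac12\log(x_1^2+x_n^2)\Bigr)
\end{equation}
belongs to $BMO(\R^n)$ and is divergence free in $\R^n_+$, but its normal trace is $-\log|x_1|$.

Giga and Gu \cite{GG} proposed to control the normal component $\nabla d_\Omega\cdot v$, where $d_\Omega(x)=\dist(x,\R^n\setminus\Omega)$.
They used the seminorm
\[
 [f]_{b^\nu}:=\sup\Bigl\{r^{-n}\int_{\Omega\cap B_r(x)}|f|\,dy\Bigm|x\in\Gamma,\ 0<r<\nu\Bigr\},\qquad \nu\in(0,\infty],
\]
from \cite{BG}.
For a uniformly $C^{2+\beta}$ domain they proved \cite[Theorem 22]{GG} that
\begin{equation}\label{OLD}
 \|v\cdot\nn\|_{L^\infty(\Gamma)}\leq C\bigl([v]_{BMO^\mu(\Omega)}+[\nabla d_\Omega\cdot v]_{b^\nu}
 +\|v\|_{L^1_{\mathrm{ul}}(\Gamma_\delta)}+\|\dv v\|_{L^n_{\mathrm{ul}}(\Gamma_\delta)}\bigr).
\end{equation}
Here $\Gamma_\delta=\{0<d_\Omega<\delta\}$, and ul indicates a uniformly local norm.
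This class of fields was subsequently used for the Helmholtz decomposition in $C^3$ domains \cite{GG2,GG3}.

Our aim is to free \eqref{OLD} from all smoothness of the boundary.
Our main result (Theorem \ref{UNI}) reads
\begin{equation}\label{MAIN}
 \|v\cdot\nn\|_{L^\infty(\Gamma)}\leq C\bigl([v]_{BMO^\infty(\Omega)}+[\nabla d_\Omega\cdot v]_{b^\nu}\bigr)
\end{equation}
for every uniform domain such that $\HH$ is locally finite on $\Gamma$.
The divergence is only required to be a measure with finite mass on bounded sets.
The constant depends only on $n$ and the uniformity constant.
Uniform domains are exactly the extension domains for $BMO$ \cite{Jo}.
In fact, for the restriction of a field in $BMO(\R^n)$ we need only an interior corkscrew condition (Theorem \ref{COR}).
In view of \cite{CLT} one may expect that no geometric condition is necessary.
We disprove this for every $n\geq2$ (Theorem \ref{CEX}).

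If $\Gamma$ has a lower density bound, the $BMO$ term can be deleted (Theorem \ref{LOW}).
In particular, for every Lipschitz domain we obtain
\begin{equation}\label{SHARP}
 \|v\cdot\nn\|_{L^\infty(\Gamma)}\leq\frac{2}{\alpha_n}\,[\nabla d_\Omega\cdot v]_{b^\nu},
\end{equation}
where $\alpha_n$ is the volume of the unit ball.
The constant is optimal.
Thus three of the four terms on the right of \eqref{OLD} are redundant.

The closest result for unbounded fields in rough domains is due to \v{S}ilhav\'y \cite[Theorem 2.4]{Si}; see also \cite{CF,CCT}.
He showed that the trace is a measure if
\begin{equation}\label{SIL}
 \liminf_{t\to0}\frac1t\int_{\Gamma_t}|\nabla d_\Omega\cdot v|\,dx<\infty,
\end{equation}
and he represented it as a limit of averages over $\Gamma_t$.
Irving and Sharif \cite{IS} recently compared conditions of this type with other criteria under a lower density bound.
Our Theorem \ref{LOW} is a short deduction from \v{S}ilhav\'y's representation.
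That argument does not give \eqref{MAIN}, because the boundary there need not have finite Minkowski content, and then \eqref{SIL} fails even for some constant fields.

Let us describe how we obtain \eqref{MAIN}.
To see the Hausdorff measure of $\Gamma$ we must cover it by balls of different radii $r$.
The associated cutoff functions vary in tangential directions, in which $v$ may be as large as $\log(1/r)$.
We avoid this loss by computing the flux from outside.
We extend $v$ to a $BMO$ field $V$ and construct a cutoff function $\chi_t$ which equals one on $\overline\Omega$ and varies slowly along $V$.
The flux of $\chi_tV$ across a ball of radius $r\leq Ct$ is then $O(r^{n-1})$.
The whole set $\supp\chi_t\setminus\Omega$, and not only $\Gamma$, can be covered by balls at a cost $C\HH(\Gamma)$.
This last step is the covering argument behind the boxing inequality \cite{Gu}, which is also used in \cite{CLT}.
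We sum over the balls with a partition of unity of Harvey--Polking type \cite{HP}, as is done for removable sets of $BMO$ functions \cite{Ka}.

We also ask whether control of the normal component is necessary for a bounded trace.
For a bounded Lipschitz domain it is, provided that $d_\Omega$ is replaced by a smoothed distance (Theorem \ref{IFF}).
With $d_\Omega$ itself, it is necessary in all bounded $C^{1,\omega}$ domains if and only if $\omega(r)=O(1/\log(1/r))$ as $r\to0$ (Theorem \ref{MOD}).

Section \ref{SP} fixes the classes of fields and domains.
Section \ref{CU} contains the construction of $\chi_t$ and the covering.
The trace estimates and the counterexample are in Section \ref{TR}, and the converse estimates are in Section \ref{CO}.
The planar counterexample needs an additional construction, which is given in the Appendix.

\section{Spaces and domains}\label{SP}

Throughout, $n\geq2$ and $\Omega\neq\R^n$ is a domain such that the restriction $\sigma$ of $\HH$ to $\Gamma$ is finite on bounded sets.
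In particular $|\Gamma|=0$.
Balls are open, and $f_B$ is the average of $f$ over $B$.
For an open set $U$ and $\mu\in(0,\infty]$ we put
\[
 [f]_{BMO^\mu(U)}:=\sup\Bigl\{\frac1{|B|}\int_B|f-f_B|\,dy\Bigm|B=B_r(x)\subset U,\ r<\mu\Bigr\}.
\]
The space $BMO^\mu(U)$ consists of the functions or fields for which this is finite.
If $B'\subset B$ have radii $r'\leq r<\mu$, repeated doubling gives
\begin{equation}\label{LOG}
 |f_{B'}-f_B|\leq C\bigl(1+\log(r/r')\bigr)[f]_{BMO^\mu(\R^n)}.
\end{equation}

We write $v\in DM(\Omega)$ if, on each bounded subset of $\Omega$, the field $v$ is integrable and $\dv v$ is a measure of finite mass.
Its normal trace is the functional
\[
 T_v(\varphi):=\int_\Omega v\cdot\nabla\varphi\,dx+\int_\Omega\varphi\,\dv v,
\]
defined for compactly supported Lipschitz functions $\varphi$ on $\R^n$.
If $T_v(\varphi)=\int_\Gamma g\varphi\,d\sigma$ with $g\in L^\infty(\Gamma,\sigma)$, we write $v\cdot\nn=g$.
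Otherwise we set $\|v\cdot\nn\|_{L^\infty(\Gamma)}=\infty$.
Hence our trace estimates include the assertion that the trace is a function.

\begin{lemma}\label{BAS}
Let $v\in DM(\Omega)$.
\begin{enumerate}
\item[(i)] If $\varphi=0$ on $\Gamma$, then $T_v(\varphi)=0$.
\item[(ii)] If $|T_v(\varphi)|\leq A\|\varphi\|_\infty\,\sigma(\supp\varphi)$ for all $\varphi$, then $\|v\cdot\nn\|_{L^\infty(\Gamma)}\leq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The restriction to $\Omega$ of $\varphi_\varepsilon=(\operatorname{sgn}\varphi)(|\varphi|-\varepsilon)_+$ has compact support in $\Omega$.
Mollification gives $T_v(\varphi_\varepsilon)=0$.
As $\varepsilon\to0$, $\varphi_\varepsilon\to\varphi$ uniformly and $\nabla\varphi_\varepsilon\to\nabla\varphi$ boundedly a.e.

(ii) By the Riesz theorem, $T_v$ is a Radon measure with $|T_v|(U)\leq A\sigma(U)$ for open $U$.
Outer regularity gives $|T_v|\leq A\sigma$.
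\end{proof}

\begin{definition}
\begin{enumerate}
\item[(i)] $\Omega$ satisfies the \textit{corkscrew condition} with constants $\kappa\in(0,1)$ and $r_0>0$ if $\Omega\cap B_r(x)$ contains a ball of radius $\kappa r$ for all $x\in\overline\Omega$ and $0<r<r_0$.
\item[(ii)] $\Omega$ is \textit{uniform} with constant $K\geq1$ if any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $K|x-y|$ with the following property: each point $z$ of the curve divides it into two parts, the shorter of which has length at most $Kd_\Omega(z)$.
\item[(iii)] $\Gamma$ is \textit{lower regular} with constant $a>0$ if $\sigma(B_r(x))\geq ar^{n-1}$ for all $x\in\Gamma$ and all $r$ below a fixed positive number.
\item[(iv)] $\Omega$ is \textit{Lipschitz} if near each boundary point it is the region above a Lipschitz graph in suitable orthonormal coordinates. No uniformity of the charts is required.
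\end{enumerate}
\end{definition}

A uniform domain satisfies (i) with $\kappa=1/(4K)$ and $r_0=(\operatorname{diam}\Omega)/2$.
To see this, join a point of $\Omega\cap B_{r/4}(x)$ to a point of $\Omega\setminus B_r(x)$, and take $z$ on the curve with $|z-x|=r/2$.
Then $d_\Omega(z)\geq r/(4K)$.
A bounded Lipschitz domain is uniform and has lower regular boundary.

\begin{theorem}[\cite{Jo}]\label{JON}
If $\Omega$ is uniform with constant $K$, then each $v\in BMO^\infty(\Omega)$ has an extension $V$ with $[V]_{BMO^\infty(\R^n)}\leq C(n,K)[v]_{BMO^\infty(\Omega)}$.
\end{theorem}

\section{A cutoff function outside the domain}\label{CU}

In this section $\Omega$ satisfies the corkscrew condition, and $C$ depends only on $n$ and $\kappa$.
We fix a field $V$ on $\R^n$ with restriction $v$ to $\Omega$ such that
\[
 N:=[V]_{BMO^\mu(\R^n)}+[\nabla d_\Omega\cdot v]_{b^\nu}<\infty.
\]
We also fix $t$ with $0<40t<\min(\mu,\nu,r_0)$.

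\begin{lemma}\label{CHI}
There is $\chi_t\in C^\infty(\R^n)$ with $0\leq\chi_t\leq1$ such that $\chi_t=1$ on $\overline\Omega$, $\chi_t(x)=0$ if $\dist(x,\Omega)\geq2t$, and
\begin{equation}\label{SLOW}
 |\nabla\chi_t(x)|\leq C/t,\qquad |V_{B_t(x)}\cdot\nabla\chi_t(x)|\leq CN/t\qquad(x\in\R^n).
\end{equation}
\end{lemma}

\begin{proof}
Take $J\in C^\infty_c(B_2(0))$ with $0\leq J\leq1$ and $J=1$ on $B_1(0)$.
Put $J_t=t^{-n}J(\cdot/t)$.
If $x\in\overline\Omega$, then $B_t(x)$ contains a ball of radius $\kappa t/2$ on which $d_\Omega\geq\kappa t/2$.
Hence
\[
 (d_\Omega*J_t)(x)\geq c_0t\quad\text{on }\overline\Omega,\qquad c_0=\alpha_n(\kappa/2)^{n+1}.
\]
On the other hand, $(d_\Omega*J_t)(x)=0$ if $\dist(x,\Omega)\geq2t$.
Fix a smooth $G:\R\to[0,1]$ with $G(0)=0$ and $G=1$ on $[1,\infty)$, and set
\[
 \chi_t=G\Bigl(\frac{d_\Omega*J_t}{c_0t}\Bigr).
\]
Everything except the second inequality in \eqref{SLOW} is now clear.

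If $\nabla\chi_t(x)\neq0$, then $x\notin\overline\Omega$ and $\dist(x,\Omega)<2t$.
Thus $B_{2t}(x)\subset B_{4t}(z)$ for some $z\in\Gamma$.
Since $|\nabla d_\Omega|\leq1$, and $\nabla d_\Omega=0$ a.e.\ outside $\Omega$, we get
\[
 |V_{B_t(x)}\cdot(\nabla d_\Omega*J_t)(x)|
 \leq t^{-n}\int_{B_{2t}(x)}|V-V_{B_t(x)}|\,dy+t^{-n}\int_{\Omega\cap B_{4t}(z)}|\nabla d_\Omega\cdot v|\,dy\leq CN.
\]
The chain rule gives \eqref{SLOW}.
\end{proof}

Although $\chi_t$ is built at the single scale $t$, it controls the flux at all smaller scales.

\begin{lemma}\label{FLUX}
If $\psi$ is a Lipschitz function which vanishes outside $B=B_r(x)$ and $r\leq30t$, then
\[
 \Bigl|\int_{\R^n}\chi_tV\cdot\nabla\psi\,dy\Bigr|\leq CN\bigl(\|\psi\|_\infty+r\|\nabla\psi\|_\infty\bigr)r^{n-1}.
\]
\end{lemma}

\begin{proof}
Since $V_B$ is constant, we have
\[
 \int\chi_tV\cdot\nabla\psi\,dy=\int_B\chi_t(V-V_B)\cdot\nabla\psi\,dy-\int_B\psi\,V_B\cdot\nabla\chi_t\,dy.
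\]
The first term is at most $CNr^n\|\nabla\psi\|_\infty$ in modulus.
For $y\in B$, both $B$ and $B_t(y)$ lie in $B_{31t}(x)$.
So \eqref{LOG} and \eqref{SLOW} give
\[
 |V_B\cdot\nabla\chi_t(y)|\leq\frac{CN}{t}\Bigl(1+\log\frac{31t}{r}\Bigr)\leq\frac{CN}{r}.
\]
This bounds the second term.
\end{proof}

For a compact set $S$ we put
\[
 S_t=\{x\mid\dist(x,S)\leq3t\},\qquad F_t=\{x\in S\setminus\Omega\mid\dist(x,\Omega)\leq2t\}.
\]
The compact sets $F_t$ decrease to $S\cap\Gamma$ as $t\downarrow0$.

\begin{lemma}\label{COV}
There are finitely many balls $B_{r_i}(x_i)$, each meeting $\Gamma$, and Lipschitz functions $\phi_i\geq0$ such that
\begin{enumerate}
\item[(i)] $r_i\leq15t$ and $\sum_ir_i^{n-1}\leq C\sigma(S_t)+t$;
\item[(ii)] $\phi_i=0$ outside $B_{2r_i}(x_i)$ and $|\nabla\phi_i|\leq2/r_i$;
\item[(iii)] $\zeta:=\sum_i\phi_i$ is at most $1$ and equals $1$ in a neighborhood of $F_t$.
\end{enumerate}
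\end{lemma}

\begin{proof}
By the definition of $\HH$, we can cover $S\cap\Gamma$ by balls which meet it and have radii $r\leq t$ with $\sum r^{n-1}\leq C\sigma(S)+t$.

Let $x\in F_t\setminus\Gamma$, so that $x\notin\overline\Omega$.
The continuous function $r\mapsto|\Omega\cap B_r(x)|/|B_r(x)|$ vanishes for small $r$.
At $r=3t$ it is at least $(\kappa/3)^n$, because $B_{3t}(x)\supset B_t(z)$ for some $z\in\overline\Omega$.
So it equals $(\kappa/3)^n<1/2$ at some $r_x\leq3t$.
The perimeter of $\Omega$ in a ball $B$ is at most $\sigma(B)$.
The relative isoperimetric inequality \cite[Chapter 5]{EG} therefore yields
\[
 r_x^{n-1}\leq C\sigma(B_{r_x}(x)).
\]
By Vitali's lemma, there is a disjoint subfamily of these balls whose fivefold enlargements cover $F_t\setminus\Gamma$.
The disjoint balls lie in $S_t$, so the enlarged radii satisfy $\sum(5r_x)^{n-1}\leq C\sigma(S_t)$.
From the two families we extract a finite cover of $F_t$.
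It satisfies (i).

Order these balls so that $r_1\geq r_2\geq\cdots$.
Put $\zeta_0=0$ and
\[
 \zeta_i(x)=\max_{j\leq i}\min\bigl\{1,(2-|x-x_j|/r_j)_+\bigr\},\qquad\phi_i=\zeta_i-\zeta_{i-1}.
\]
Both $\zeta_i$ and $\zeta_{i-1}$ have Lipschitz constant at most $1/r_i$.
Properties (ii) and (iii) follow.
\end{proof}

\section{Trace problems}\label{TR}

We first treat fields which are given on the whole space.

\begin{theorem}\label{COR}
Let $\Omega$ satisfy the corkscrew condition, and let $\mu,\nu\in(0,\infty]$.
If $v\in DM(\Omega)$ is the restriction of $V\in BMO^\mu(\R^n)$, then
\[
 \|v\cdot\nn\|_{L^\infty(\Gamma)}\leq C(n,\kappa)\bigl([V]_{BMO^\mu(\R^n)}+[\nabla d_\Omega\cdot v]_{b^\nu}\bigr).
\]
\end{theorem}

\begin{proof}
We may assume that $N<\infty$.
Fix a test function $\varphi$ and apply Lemma \ref{COV} with $S=\supp\varphi$ and $t$ small.
Lemma \ref{BAS}(i) gives $T_v(\varphi)=T_v(\varphi\zeta)$.
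We have $\chi_t=1$ in $\Omega$.
Outside $\Omega$ the function $\chi_tV\cdot\nabla(\varphi\zeta)$ vanishes off $F_t$, and $\zeta=1$ near $F_t$.
Consequently
\begin{equation}\label{KEY}
 T_v(\varphi)=\sum_i\int_{\R^n}\chi_tV\cdot\nabla(\varphi\phi_i)\,dx
 -\int_{F_t}\chi_tV\cdot\nabla\varphi\,dx+\int_\Omega\varphi\zeta\,\dv v.
\end{equation}
The second term tends to zero as $t\to0$, since $F_t$ decreases to a null set.
The third term is bounded by $\|\varphi\|_\infty|\dv v|(S\cap\Gamma_{45t})$, which also tends to zero.
By Lemma \ref{FLUX} with $r=2r_i$, the sum is at most
\[
 CN\bigl(\|\varphi\|_\infty+t\|\nabla\varphi\|_\infty\bigr)\bigl(\sigma(S_t)+t\bigr)
\]
in modulus.
Letting $t\to0$, we obtain $|T_v(\varphi)|\leq CN\|\varphi\|_\infty\sigma(\supp\varphi)$.
Lemma \ref{BAS}(ii) concludes the proof.
\end{proof}

Combining this with Theorem \ref{JON} gives our main result.

\begin{theorem}\label{UNI}
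Let $\Omega$ be a uniform domain with constant $K$ whose boundary has locally finite $\HH$-measure.
Then
\[
 \|v\cdot\nn\|_{L^\infty(\Gamma)}\leq C(n,K)\bigl([v]_{BMO^\infty(\Omega)}+[\nabla d_\Omega\cdot v]_{b^\nu}\bigr)
\]
for all $v\in DM(\Omega)$ and all $\nu\in(0,\infty]$.
\end{theorem}

We next consider lower regular boundaries.
For later use we allow any Lipschitz function comparable to $d_\Omega$.

\begin{theorem}\label{LOW}
Let $v\in DM(\Omega)$ and $\nu\in(0,\infty]$.
\begin{enumerate}
\item[(i)] Let $\Gamma$ be lower regular with constant $a$.
Let $\rho$ be a Lipschitz function on $\R^n$ with $\Lambda^{-1}d_\Omega\leq\rho\leq\Lambda d_\Omega$.
Then $\|v\cdot\nn\|_{L^\infty(\Gamma)}\leq2^n\Lambda a^{-1}[\nabla\rho\cdot v]_{b^\nu}$.
\item[(ii)] If $\Omega$ is Lipschitz, then \eqref{SHARP} holds.
Equality holds for $\Omega=\R^n_+$ and $v=(0,\ldots,0,1)$.
\end{enumerate}
\end{theorem}

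\begin{proof}
Let $\eta\geq0$ be bounded on $[0,\infty)$ and zero on $[1,\infty)$, with $\int_0^1\eta=1$.
Put $H(s)=\int_s^\infty\eta$.
By Lemma \ref{BAS}(i), $T_v(\varphi)=T_v(\varphi H(\rho/t))$.
Since $H(\rho/t)\to0$ pointwise in $\Omega$, dominated convergence gives the following form of the representation in \cite{Si}:
\begin{equation}\label{LIM}
 T_v(\varphi)=-\lim_{t\to0}\frac1t\int_\Omega\varphi\,\eta(\rho/t)\,\nabla\rho\cdot v\,dy.
\end{equation}
Write $w=|\nabla\rho\cdot v|$, and assume that $[w]_{b^\nu}<\infty$.

(i) For small $s$ we have $\sigma(B_{2s}(y))\geq as^{n-1}$ whenever $y\in\Gamma_s$.
Hence, if $f\geq0$ vanishes outside $\Gamma_s$, Fubini's theorem yields
\begin{equation}\label{AVE}
 \int_\Omega fw\,dy\leq\frac1{as^{n-1}}\int_\Gamma\int_{\Omega\cap B_{2s}(x)}fw\,dy\,d\sigma(x)
 \leq\frac{2^ns}{a}[w]_{b^\nu}\int_\Gamma\sup_{\Omega\cap B_{2s}(x)}f\,d\sigma(x).
\end{equation}
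We take $\eta=1$ on $[0,1)$, $f=|\varphi|\eta(\rho/t)$ and $s=\Lambda t$.
Then \eqref{LIM} gives $|T_v(\varphi)|\leq2^n\Lambda a^{-1}[w]_{b^\nu}\int_\Gamma|\varphi|\,d\sigma$.

(ii) We take $\rho=d_\Omega$ and
\[
 \eta(s)=\frac{2\alpha_{n-1}}{\alpha_n}(1-s^2)_+^{(n-1)/2},\qquad
 E_t(y)=\Bigl(\eta\bigl(d_\Omega(y)/t\bigr)-\frac2{\alpha_n}t^{1-n}\sigma(B_t(y))\Bigr)_+.
\]
The function $E_t$ is bounded by $\eta(0)$, and in $\Omega$ it vanishes outside $\Gamma_t$.
The boundary is lower regular near the compact set $\supp\varphi$, so \eqref{AVE} applies to $f=|\varphi|E_t$.
Together with Fubini's theorem this gives
\[
 \frac1t\int_\Omega|\varphi|\,\eta(d_\Omega/t)\,w\,dy
 \leq[w]_{b^\nu}\int_\Gamma\Bigl(\frac2{\alpha_n}\sup_{B_t(x)}|\varphi|+C\sup_{\Omega\cap B_{2t}(x)}|\varphi|E_t\Bigr)d\sigma(x),
\]
with $C$ independent of $t$.

For $\sigma$-a.e.\ $x$, the graph function is differentiable at the corresponding point, and this point is a Lebesgue point of its gradient.
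Let $P$ be the tangent plane at such an $x$.
Uniformly for $y\in\Omega\cap B_{2t}(x)$ we have $d_\Omega(y)=\dist(y,P)+o(t)$ and, by the area formula,
\[
 \sigma(B_t(y))=\alpha_{n-1}\bigl(t^2-\dist(y,P)^2\bigr)_+^{(n-1)/2}+o(t^{n-1}).
\]
Thus $\sup_{\Omega\cap B_{2t}(x)}E_t\to0$.
Dominated convergence and \eqref{LIM} now give \eqref{SHARP}.
In the half space example both sides of \eqref{SHARP} equal one.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] Theorem \ref{LOW} requires $v$ to be in $DM$ only near $\Gamma$, since we may multiply $v$ by a cutoff function of $d_\Omega$.
It therefore contains the trace estimates \cite[Theorems 21, 22 and 25]{GG}.
\item[(ii)] Theorem \ref{COR} also applies to $bmo$ fields in locally uniform domains, by the extension theorem of \cite{BD}.
\item[(iii)] We do not know whether the $BMO$ term in Theorem \ref{UNI} can be omitted when $\Gamma$ is not lower regular.
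\end{enumerate}
\end{remark}

Finite boundary measure alone is not enough, even for fields in $BMO^\infty(\R^n)$.

\begin{theorem}\label{CEX}
For each $n\geq2$ there are a bounded domain $\Omega$ with $\HH(\Gamma)<\infty$ and a field $V\in BMO^\infty(\R^n)$ such that $v=V|_\Omega$ satisfies
\[
 \dv v=0,\qquad\nabla d_\Omega\cdot v\in L^\infty(\Omega),\qquad\|v\cdot\nn\|_{L^\infty(\Gamma)}=\infty.
\]
\end{theorem}

\begin{proof}
We remove from a box a set of almost vertical curves, which hides the bottom face from $d_\Omega$.
Write $x=(x',x_n)$ and let $Q=(-1,1)^{n-1}\times(0,1)$.
For $2^{-k-1}<s\leq2^{-k}$, $k\geq0$, put
\[
 L(s)=[-1,1]^{n-1}\cap\bigl(2^{-k}\mathbf{Z}^{n-1}+(2^{-k}-s)\{0,1\}^{n-1}\bigr),
\]
and let $Y=\{x\mid0<x_n\leq1,\ x'\in L(x_n^2)\}$.
As $s\downarrow2^{-k-1}$, the points of $L(s)$ tend to those of $L(2^{-k-1})$.
So $Y$ is a union of closed smooth arcs, which meet only at endpoints and form a locally finite family in $\R^n_+$.
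Each point of $Y$ lies on a Lipschitz curve $\{(\gamma(\tau),\tau)\mid0<\tau\leq1\}\subset Y$ with $|\gamma'(\tau)|\leq2\sqrt n\,\tau$.
Moreover $\dist(x,Y)\leq\sqrt n\,x_n^2$ for $x\in Q$.

We claim that, for $x\in Q$ with $x_n$ small and for $z\in Y$,
\begin{equation}\label{VERT}
 |x-z|\leq(1+x_n^2)\dist(x,Y)\quad\Longrightarrow\quad|x_n-z_n|\leq Cx_n|x-z|.
\end{equation}
Indeed, put $p=|x'-z'|$ and $q=|x_n-z_n|$, and note that $z_n\leq2x_n$.
Following a curve through $z$ to the height $x_n$, we find $\dist(x,Y)\leq p+Cx_nq$.
Hence $p^2+q^2\leq(1+x_n^2)^2(p+Cx_nq)^2$.
This gives $q^2\leq Cx_n^2|x-z|^2+Cx_n|x-z|q$, and \eqref{VERT} follows.

Let $n\geq3$, and take $\Omega=Q\setminus Y$ and $V=V^0$ from \eqref{EX}.
Since $\HH(Y)=0$, the open set $\Omega$ is connected and $\HH(\Gamma)<\infty$.
At a.e.\ $x\in\Omega$ we have $\nabla d_\Omega(x)=(x-z)/|x-z|$, where $z$ is a nearest point of $\Gamma$.
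For small $x_n$, either $z$ lies on a lateral face of $Q$ and $z_n=x_n$, or $z\in Y$ and \eqref{VERT} applies.
Thus $|\partial_nd_\Omega|\leq Cx_n$ a.e.\ in $\Omega$, and
\[
 |\nabla d_\Omega\cdot V^0|\leq\frac\pi2+Cx_n\bigl(1+|\log x_n|\bigr)\leq C.
\]
As $|Y|=0$, the functional $T_v$ is the same as for the box $Q$.
On the bottom face it is given by $-\log|x_1|$, which is unbounded.

For $n=2$ the set $Y$ has infinite length.
This case is completed in the Appendix.
\end{proof}

\section{Converse problems}\label{CO}

In this section $\Omega$ is a bounded Lipschitz domain, and $C$ may depend on $\Omega$.
We measure the divergence by
\[
 [\dv v]_M:=\sup\bigl\{r^{1-n}|\dv v|(\Omega\cap B_r(x))\bigm|x\in\Gamma,\ r>0\bigr\}.
\]
By H\"older's inequality, $[\dv v]_M\leq C\|\dv v\|_{L^n(\Omega)}$.
We introduce the smoothed distance
\[
 \rho_\Omega(x):=\Bigl(\int_{\R^n\setminus\Omega}|x-y|^{-n-1}\,dy\Bigr)^{-1}\quad(x\in\Omega),
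\]
extended by zero.
Distances defined by singular kernels are used, for other purposes, in \cite{DFM}.
The exterior cone property shows that $\rho_\Omega$ is comparable to $d_\Omega$.
Since $|\nabla(1/\rho_\Omega)|\leq Cd_\Omega^{-2}$ in $\Omega$, the function $\rho_\Omega$ is Lipschitz.

\begin{theorem}\label{IFF}
Let $\Omega$ be a bounded Lipschitz domain, and let $\nu\in(0,\infty]$.
Let $v\in DM(\Omega)\cap BMO^\infty(\Omega)$ with $[\dv v]_M<\infty$.
Then the normal trace of $v$ is bounded if and only if $[\nabla\rho_\Omega\cdot v]_{b^\nu}<\infty$.
More precisely,
\[
 C^{-1}\|v\cdot\nn\|_{L^\infty(\Gamma)}\leq[\nabla\rho_\Omega\cdot v]_{b^\nu}
 \leq C\bigl(\|v\cdot\nn\|_{L^\infty(\Gamma)}+[v]_{BMO^\infty(\Omega)}+[\dv v]_M\bigr).
\]
\end{theorem}

\begin{proof}
The first inequality is Theorem \ref{LOW}(i).
Let $A$ be the sum in parentheses, which we may assume finite.
Let $V$ be the extension from Theorem \ref{JON}.
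For every constant vector $c$ and every Lipschitz function $\psi$,
\begin{equation}\label{CON}
 c\cdot\int_\Omega\nabla\psi\,dy=\int_\Gamma(v\cdot\nn)\psi\,d\sigma-\int_\Omega\psi\,\dv v-\int_\Omega(v-c)\cdot\nabla\psi\,dy.
\end{equation}

Fix $x\in\Omega$ and put $s=d_\Omega(x)$.
Take a smooth $\psi$ which equals $|x-y|^{-n-1}$ for $|x-y|\geq s$ and satisfies $|\nabla^k\psi(y)|\leq C(s+|x-y|)^{-n-1-k}$ for $k=0,1$.
Since $\int_{\R^n}\nabla\psi\,dy=0$, we have
\[
 \nabla\rho_\Omega(x)=\rho_\Omega(x)^2\int_{\R^n\setminus\Omega}\nabla\psi\,dy=-\rho_\Omega(x)^2\int_\Omega\nabla\psi\,dy.
\]
We use \eqref{CON} with $c=c(x):=v_{B_{s/2}(x)}$.
For $R=2^js$, $j\geq0$, we have
\begin{gather*}
 \sigma(B_R(x))\leq CR^{n-1},\qquad|\dv v|(\Omega\cap B_R(x))\leq CAR^{n-1},\\
 \int_{B_R(x)}|V-c|\,dy\leq C(1+j)AR^n,
\end{gather*}
the last by \eqref{LOG}.
Summing over dyadic annuli, we bound the right side of \eqref{CON} by $CA\sum_j(1+j)(2^js)^{-2}$.
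Hence $|c(x)\cdot\nabla\rho_\Omega(x)|\leq CA$.

On each Whitney cube $W$ of $\Omega$, \eqref{LOG} gives $\int_W|v(x)-c(x)|\,dx\leq CA|W|$.
The Whitney cubes meeting $B_r(z)$, $z\in\Gamma$, lie in $B_{Cr}(z)$.
It follows that $\int_{\Omega\cap B_r(z)}|\nabla\rho_\Omega\cdot v|\,dx\leq CAr^n$.
\end{proof}

We now decide when $\rho_\Omega$ may be replaced by $d_\Omega$.
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $\omega(0)=0$.
A bounded $C^1$ domain is called $C^{1,\omega}$ if its exterior unit normal satisfies $|\nn(x)-\nn(y)|\leq C\omega(|x-y|)$.

\begin{theorem}\label{MOD}
Put $\ell=\limsup_{r\to0}\omega(r)\log(1/r)$.
\begin{enumerate}
\item[(i)] If $\ell<\infty$ and $\Omega$ is a bounded $C^{1,\omega}$ domain, then
\[
 [\nabla d_\Omega\cdot v]_{b^\infty}\leq C\bigl(\|v\cdot\nn\|_{L^\infty(\Gamma)}+[v]_{BMO^\infty(\Omega)}+[\dv v]_M+\|v\|_{L^1(\Omega)}\bigr)
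\]
for all $v\in DM(\Omega)$.
\item[(ii)] If $\ell=\infty$, there are a bounded $C^{1,\omega}$ domain $\Omega\subset\R^n$ and a divergence free $v\in BMO^\infty(\Omega)$ such that $v\cdot\nn\in L^\infty(\Gamma)$ but $[\nabla d_\Omega\cdot v]_{b^\nu}=\infty$ for every $\nu>0$.
\end{enumerate}
\end{theorem}

For the example we use an elementary bound for lacunary sums.

\begin{lemma}\label{LAC}
Let $0<s_{k+1}\leq s_k/2$.
Let $f_k$ be Lipschitz functions on $\R^2$ with $|f_k|+s_k|\nabla f_k|\leq A$.
Assume that $|\{f_k\neq0\}\cap B|\leq4s_kr$ for each disk $B$ of radius $r$.
Then $\sum_kf_k$ converges in $L^1_{\mathrm{loc}}$ and $[\sum_kf_k]_{BMO^\infty(\R^2)}\leq CA$.
\end{lemma}

\begin{proof}
The average of $|f_k|$ over $B$ is at most $CAs_k/r$.
The mean oscillation of $f_k$ over $B$ is therefore at most $CA\min(r/s_k,s_k/r)$.
We sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MOD}]
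(i) Let $A<\infty$ be the sum in parentheses, and let $V$ be the extension from Theorem \ref{JON}.
Balls of radius $r\geq1/2$ are controlled by the $L^1$ norm.
Let $z\in\Gamma$, $r<1/2$ and $c=V_{B_r(z)}$.
Comparing $c$ with the average over a fixed ball in $\Omega$ by \eqref{LOG}, we get $|c|\leq CA\log(1/r)$.
So $|c|\,\omega(2r)\leq CA$.

Identity \eqref{CON} with $\psi(y)=(1-|y-z|/r)_+$ gives $|c\cdot\int_\Gamma\psi\,\nn\,d\sigma|\leq CAr^{n-1}$.
Since $\int_\Gamma\psi\,d\sigma\geq r^{n-1}/C$, it follows that
\[
 |c\cdot\nn(z)|\leq CA+C|c|\,\omega(r)\leq CA.
\]
For a.e.\ $y\in\Omega\cap B_r(z)$ we have $\nabla d_\Omega(y)=-\nn(z^*)$ with some $z^*\in\Gamma\cap B_{2r}(z)$.
Thus $|c\cdot\nabla d_\Omega(y)|\leq CA$.
Adding $\int_{B_r(z)}|V-c|\,dy\leq CAr^n$ proves (i).

(ii) We begin with $n=2$.
Take $\theta\in C^\infty_c((2,5))$ with $\theta=1$ on $[3,4]$, and $\beta\in C^\infty_c((-1,1))$ with $\beta(0)=1$.
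Put
\[
 Z_j(y)=\theta(y_1)\sum_{k=1}^j2^{-k}\sin(2^k\pi y_1)\,\beta(2^ky_2),\qquad z_j(y_1)=Z_j(y_1,0),
\]
and $A_j=(1+\|Z_j\|_{C^2})^2$.
The $L^1$ and $L^2$ norms of a lacunary trigonometric sum are comparable \cite[Chapter V, \S8]{Zy}.
Hence
\begin{equation}\label{ZYG}
 \int_3^4|z_j'|\,dy_1\geq\sqrt j/C.
\end{equation}
Since $\ell=\infty$, we can choose $r_1<1/100$ and $r_{j+1}\leq2^{-j-3}r_j$ such that
\[
 A_j/M_j\leq\min\{1/j,\ \omega(r_j)\},\qquad M_j:=\log(1/r_j).
\]
Define
\[
 h(x_1)=\sum_j\frac{r_j}{M_j}z_j(x_1/r_j),\qquad u(x)=-x_2\log|x|-\sum_jr_jZ_j(x/r_j),
\]
and $v=(\partial_2u,-\partial_1u)$.

The terms of $h$ are supported in the disjoint intervals $I_j=(2r_j,5r_j)$.
The derivative of the $j$-th term has modulus of continuity $2\omega(r_j)\min(1,r/r_j)$, which is at most $2\omega(r)$ by concavity.
So $h\in C^{1,\omega}$.
Let $\Omega$ be a bounded domain, smooth away from the origin, which agrees with $\{x_2>h(x_1)\}$ in $B_2(0)$.

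The field $v$ is divergence free, and it is smooth away from the origin.
The gradient of $x_2\log|x|$ is $(0,\log|x|)$ plus a bounded field.
The gradient of the term with indices $j,k$ in $u$ satisfies the hypotheses of Lemma \ref{LAC} at the scale $2^{-k}r_j$, with an absolute constant.
These scales are lacunary, so $v\in BMO^\infty(\R^2)$.

Away from the origin, $|v\cdot\nn|$ is the modulus of the tangential derivative of $u$.
On the graph of $h$, the function $u$ vanishes unless $x_1$ lies in some $I_j$.
There, with $y=x/r_j$, we have
\[
 \frac{u}{r_j}=z_j(y_1)-Z_j\Bigl(y_1,\frac{z_j(y_1)}{M_j}\Bigr)-\frac{z_j(y_1)}{M_j}\log|y|.
\]
The $y_1$-derivative of this along the graph is $O(A_j/M_j)$.
The origin does not contribute to $T_v$, since $\varepsilon^{-1}\int_{B_\varepsilon(0)}|v|\,dx\to0$ by \eqref{LOG}.
Hence $v\cdot\nn\in L^\infty(\Gamma)$.

Now let $j>4$, and let $x=r_jy$ with $y\in[3,4]\times[1/2,3/4]$.
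Then $x\in\Omega\cap B_{5r_j}(0)$ and $d_\Omega(x)<r_j$.
The sum in $u$ vanishes near $x$, so $v(x)=(M_j,0)+O(1)$.
A nearest boundary point has the form $r_j(s,z_j(s)/M_j)$ with $s\in(2,5)$.
For a.e.\ such $x$,
\[
 \nabla d_\Omega(x)=\frac{(-p,1)}{\sqrt{1+p^2}},\qquad p=\frac{z_j'(s)}{M_j},\qquad|y_1-s|\leq|p|\leq1.
\]
It follows that $|z_j'(s)-z_j'(y_1)|\leq A_j/M_j\leq1$.
Therefore $|\nabla d_\Omega\cdot v|(x)\geq|z_j'(y_1)|/\sqrt2-C$.
By \eqref{ZYG},
\[
 r_j^{-2}\int_{\Omega\cap B_{5r_j}(0)}|\nabla d_\Omega\cdot v|\,dx\geq\sqrt j/C-C\to\infty.
\]

For $n\geq3$, write $x''=(x_3,\ldots,x_n)$.
Take $\xi_0,\xi_1\in C^\infty_c(\{|x''|<1\})$ with $\xi_0=1$ near $0$ and $\xi_1=1$ near $\supp\xi_0$.
We replace $h$ by $\xi_1(x'')h(x_1)$ and $v$ by $\xi_0(x'')(v(x_1,x_2),0)$.
The new field is divergence free.
It lies in $BMO^\infty(\Omega)$, since by \eqref{LOG} multiplication by a Lipschitz function preserves $BMO$ on bounded sets.
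The remaining estimates are unchanged.
\end{proof}

\section{Appendix}

We prove Theorem \ref{CEX} for $n=2$, keeping the notation $Q$, $Y$, $V^0$.
We first make the field bounded near $Y$, and then replace $Y$ by a discrete set.

\begin{lemma}\label{PLA}
There is $V\in BMO^\infty(\R^2)$, smooth and divergence free in $\R^2_+$, with the same normal trace on $\partial\R^2_+$ as $V^0$, such that
\[
 |V_1|\leq C,\quad|V_2|\leq C(1+|\log x_2|)\quad\text{in }Q,\qquad|V_2|\leq1\quad\text{on }Y.
\]
\end{lemma}

\begin{proof}
Fix an even $\theta\in C^\infty_c((-1,1))$ with $0\leq\theta\leq1$ and $\theta=1$ on $[-1/2,1/2]$.
For $\varepsilon\in(0,1)$ and $m\in\mathbf{N}$ put
\[
 \Theta(s)=\frac1m\sum_{k=1}^m\theta(2^ks/\varepsilon).
\]
Then $0\leq\Theta\leq1$, $\Theta=1$ near $0$, $\Theta(s)=0$ for $|s|\geq\varepsilon$, and $|s\Theta'(s)|\leq C/m$.
We subtract from $V^0$ countably many fields $\nabla^\perp w=(-\partial_2w,\partial_1w)$ with $w\in C^\infty_c(\R^2_+)$.
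The parameters $\varepsilon$ and $m$ are chosen separately for each $w$.

First, at each endpoint $p$ of an arc of $Y$, we take
\[
 w=V^0_2(p)(x_1-p_1)\Theta(|x-p|).
\]
We choose $\varepsilon<p_2/2$ so small that the supports are pairwise disjoint.
We have $\nabla^\perp w=(0,V^0_2(p)\Theta)+O(|V^0_2(p)|/m)$.
For large $m$, the resulting field $W$ satisfies the two required bounds in $\overline Q\cap\R^2_+$, and $W_2=0$ at all endpoints.

Second, consider an arc $\{(\gamma(x_2),x_2)\mid x_2\in I\}$ of $Y$.
Take $\xi\in C^\infty_c(\operatorname{int}I)$ with $0\leq\xi\leq1$, such that $\xi=1$ wherever $|W_2|\geq1$ on the arc.
Put $g(x_2)=\xi(x_2)W_2(\gamma(x_2),x_2)$ and
\[
 w=g(x_2)\bigl(x_1-\gamma(x_2)\bigr)\Theta\bigl(x_1-\gamma(x_2)\bigr).
\]
For small $\varepsilon$ these supports are pairwise disjoint, and each meets no other arc.
We have
\[
 \nabla^\perp w=g\,\Theta\,(\gamma',1)+O(\varepsilon+1/m),
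\]
with a constant depending on $g$ and $\gamma$.
Also $|g\gamma'|\leq Cx_2(1+|\log x_2|)\leq C$.
So, for small $\varepsilon$ and large $m$, the final field $V$ retains the two bounds in $Q$.
On the arc, $V_2=(1-\xi)W_2$ has modulus at most one.

Each $\nabla^\perp w$ is $1/m$ times a sum to which Lemma \ref{LAC} applies at the scales $2^{-k}\varepsilon$, with $A$ independent of $m$.
By increasing the numbers $m$ we make the $BMO$ seminorms of all corrections summable.
The corrections form a locally finite family in $\R^2_+$.
They have disjoint supports within each of the two steps, lie in a fixed bounded set, and are bounded by $C(1+|\log x_2|)$.
Hence their sum converges in $L^1$, and $V\in BMO^\infty(\R^2)$.
Finally, $\int_{\R^2_+}\nabla^\perp w\cdot\nabla\varphi\,dx=0$ for each $w$ and each test function $\varphi$, so the trace is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CEX} for $n=2$]
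Let $V$ be as in Lemma \ref{PLA}.
The open set $U=\{x\in\R^2_+\mid|V_2(x)|<2\}$ contains $Y$.
On each slab $2^{-k-1}\leq x_2\leq2^{-k}$, the distance from $\overline Q\setminus U$ to $Y$ has a positive lower bound.
For small $x_2$, a point of $Y$ nearest to $x\in Q$ has height between $x_2/2$ and $2x_2$.
We may therefore choose a sufficiently fine finite net of $Y$ in each slab, so that the union $Y'$ of these nets satisfies
\[
 \dist(x,Y')\leq(1+x_2^2)\dist(x,Y)\quad\text{for }x\in Q\setminus U\text{ with }x_2\text{ small}.
\]
Then $\Omega=Q\setminus Y'$ is a domain, and $\Gamma=\partial Q\cup Y'$ has finite length.

For a.e.\ $x\in\Omega\setminus U$ with $x_2$ small, a nearest boundary point lies on a lateral face or in $Y'$.
By \eqref{VERT}, $|\partial_2d_\Omega(x)|\leq Cx_2$, so $\nabla d_\Omega\cdot V$ is bounded at these points.
In the rest of $\Omega$ the field $V$ itself is bounded.
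The trace on the bottom face is again $-\log|x_1|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, Ann. Mat. Pura Appl. 135 (1983), 293--318.
\bibitem{BG} M. Bolkart and Y. Giga, On $L^\infty$-$BMO$ estimates for derivatives of the Stokes semigroup, Math. Z. 284 (2016), 1163--1183.
\bibitem{BD} A. Butaev and G. Dafni, Locally uniform domains and extension of bmo functions, Ann. Fenn. Math. 48 (2023), 567--594.
\bibitem{CCT} G.-Q. Chen, G. E. Comi and M. Torres, Cauchy fluxes and Gauss--Green formulas for divergence-measure fields over general open sets, Arch. Ration. Mech. Anal. 233 (2019), 87--166.
\bibitem{CF} G.-Q. Chen and H. Frid, Extended divergence-measure fields and the Euler equations for gas dynamics, Comm. Math. Phys. 236 (2003), 251--280.
\bibitem{CLT} G.-Q. Chen, Q. Li and M. Torres, Traces and extensions of bounded divergence-measure fields on rough open sets, Indiana Univ. Math. J. 69 (2020), 229--264.
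\bibitem{DFM} G. David, J. Feneuil and S. Mayboroda, Dahlberg's theorem in higher co-dimension, J. Funct. Anal. 276 (2019), 2731--2820.
\bibitem{EG} L. C. Evans and R. F. Gariepy, Measure Theory and Fine Properties of Functions, revised ed., CRC Press, 2015.
\bibitem{GG} Y. Giga and Z. Gu, Normal trace for vector fields of bounded mean oscillation, arXiv:2011.12029. Theorem numbers refer to the version of November 2020.
\bibitem{GG2} Y. Giga and Z. Gu, The Helmholtz decomposition of a space of vector fields with bounded mean oscillation in a bounded domain, arXiv:2110.00826.
\bibitem{GG3} Y. Giga and Z. Gu, The Helmholtz decomposition of a $BMO$ type vector field in general unbounded domains, arXiv:2307.09842.
\bibitem{Gu} W. Gustin, Boxing inequalities, J. Math. Mech. 9 (1960), 229--239.
\bibitem{HP} R. Harvey and J. Polking, Removable singularities of solutions of linear partial differential equations, Acta Math. 125 (1970), 39--56.
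\bibitem{IS} C. Irving and A. Sharif, Admissibility criteria for normal traces and Cauchy fluxes, arXiv:2605.30937.
\bibitem{Jo} P. W. Jones, Extension theorems for BMO, Indiana Univ. Math. J. 29 (1980), 41--66.
\bibitem{Ka} R. Kaufman, Hausdorff measure, BMO, and analytic functions, Pacific J. Math. 102 (1982), 369--371.
\bibitem{Si} M. \v{S}ilhav\'y, The divergence theorem for divergence measure vectorfields on sets with fractal boundaries, Math. Mech. Solids 14 (2009), 445--455.
\bibitem{Zy} A. Zygmund, Trigonometric Series, Vol. I, 2nd ed., Cambridge University Press, 1959.
\end{thebibliography}

\end{document}
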